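\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\title{\bf Norm Estimation in Data Streams\\ in Constant Time and Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fix $0<p<2$. We determine the time and space needed to $(1\pm\eps)$-approximate, with constant probability, the $L_p$ norm of a length-$n$ vector that receives $m$ integer updates from $[-M,M]$.
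\begin{enumerate}
\item We give a space-optimal $1$-pass algorithm with $O(1)$ worst-case update time and $O(1)$ worst-case reporting time. The best previous update times in $O(\eps^{-2}\log(mM)+\log\log n)$ bits were $O(\log^2(1/\eps)\log\log(1/\eps))$ and, for polynomially small $\eps$, $O(\log n)$. The algorithm uses no random oracle.
\item We show that for all values of the parameters the space complexity is
\[
\Theta\Bigl(\min\{\kappa,m\}\log\bigl(2M\max\{\kappa/m,\,m/\kappa\}\bigr)+\log\log n\Bigr),
\qquad \kappa=\min\{\eps^{-2},n,m^2\}.
\]
This improves both the known upper bound and the known lower bound. Our algorithm attains it whenever $\kappa=\eps^{-2}$. For smaller $\eps$ it is optimal to store the vector, after hashing its indices.
\end{enumerate}
\end{abstract}

\section{Introduction}

A streaming algorithm has two costs: the memory it keeps, and the time it spends on each item. Since the work of Alon, Matias, and Szegedy \cite{AMS99}, norm estimation has been a standard test problem for both. In the \emph{turnstile model}, a vector $a\in\Z^n$ starts at zero and receives at most $m$ updates. An update $(i,v)$ adds an integer $v$ with $|v|\le M$ to $a_i$. When queried, the algorithm must output $(1\pm\eps)\|a\|_p$ with probability at least $2/3$. We write $F_p(a)=\|a\|_p^p=\sum_i|a_i|^p$.

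For $p=2$, one row of CountSketch solves the problem with $O(\eps^{-2})$ counters and constant time per operation \cite{CCF04,TZ04}. For $0<p<2$, Kane, Nelson, and Woodruff \cite{KNW08,KNW10} achieved the same space, $O(\eps^{-2}\log(mM)+\log\log n)$ bits, but every update changes all of their counters. Later work made the update time polylogarithmic \cite{KNPW11,KPTW23}. We show that $0<p<2$ is as easy as $p=2$ in both time and space.

\subsection{Results and Techniques}

Our space bounds are expressed through the function
\[
\cS(K)=\begin{cases}K\log(2mM/K)&\text{if }K\le m,\\ m\log(2KM/m)&\text{if }K>m.\end{cases}
\]
Up to constants, this is the number of bits needed to store a $K$-dimensional vector exactly under $m$ updates. Figure~\ref{fig:bounds} compares our bounds with earlier ones.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Source & space & update & reporting\\
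\hline
\cite{KNW08,KNW10} & $O(\eps^{-2}\log(mM))$ & $\tilde O(\eps^{-2})$ & $O(1)$\\
\cite{KNPW11} & $O(\eps^{-2}\log(mM))$ & $O(\log^2(1/\eps)\log\log(1/\eps))$ & $\mathrm{poly}(1/\eps)$\\
\cite{KPTW23}$^*$ & $O(\eps^{-2}\log n)$ & $O(\log n)$ & --\\
Theorem~\ref{thm:main} & $O(\cS(\eps^{-2}))$ & $O(1)$ & $O(1)$\\
\hline
\cite{KNW08,KNW10} & $\Omega(\min\{n,m,\eps^{-2}\log(\eps^2mM)\})$ & &\\
Theorem~\ref{thm:lower} & $\Omega(\cS(\min\{\eps^{-2},n,m^2\}))$ & &\\
\hline
\end{tabular}
\caption{\small Bounds for fixed $0<p<2$. Space is in bits, with an additive $\log\log n$ left out. The row marked $*$ assumes $m,M\le\mathrm{poly}(n)$ and $n^{-1/2}\le\eps\le n^{-c}$ for a constant $c>0$. Theorem~\ref{thm:main} assumes $\eps\ge1/m$.}
\label{fig:bounds}
\end{figure}

\subsubsection{A constant-time algorithm for $L_p$-estimation}

The algorithms of \cite{KNPW11,KPTW23} find the heavy coordinates and estimate their contribution separately, which costs logarithmically many hash tables. We never identify a coordinate. We start from the identity
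\begin{equation}\label{eq:identity}
c_pF_p(a)=\int_0^\infty\psi_a(t)\,t^{-1-p}\,dt,\qquad \psi_a(t)=\sum_i(1-\cos(ta_i)),
\end{equation}
where $c_p>0$ is a constant. Let $Y$ be one row of CountSketch with $K=\Theta(\eps^{-2})$ counters. Our main lemma shows that $Y$ determines $\psi_a(t)$ up to relative error $O(\eps)$ whenever $\psi_a(t)$ is at most a small constant times $K$. This holds however the mass of $a$ is distributed. It accounts for the integral up to a cutoff $T$, which is at least of order $(K/F_p(a))^{1/p}$.

For the frequencies above $T$, we multiply each $a_i$ by a random power of two, choosing $2^j$ with probability proportional to $2^{-pj}$. In expectation this moves every octave $[2^jT,2^{j+1}T]$ onto $[T,2T]$ with the correct weight. A coordinate contributes only $O(T^{-p})=O(\eps^2F_p(a))$ there, so one sample per coordinate is enough. A second row of CountSketch, applied to the scaled vector, handles this octave. Neither row depends on $T$.

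To report in constant time, we write the estimator as a sum of terms, each depending on a small group of counters, and keep the sum up to date. Some groups have more than constant size, so most of this work is done slightly late. One deletion can change the norm drastically. We show that the resulting change in the estimator is nonetheless confined, up to negligible error, to the single-counter terms, and those we update at once.

\subsubsection{Tight space bounds for all parameters}

The bounds of \cite{KNW08,KNW10} do not meet when $\eps$ is near or below $1/\sqrt{\min\{n,m\}}$, and in fact neither is tight. For $\eps=m^{-1/2}$, $M=1$ and $n=m^2$, the answer is $\Theta(m)$, while the old upper bound is $O(m\log m)$. For $\eps=n^{-1/2}$ and $m=M=n$, the answer is $\Theta(n\log n)$, while the old lower bound is $\Omega(n)$.

The upper bound improves because our counters are integers and most of them are short. The lower bound uses geometrically growing instances, as in \cite{KNW08}. We place all the instances on the same coordinates, as the digits of one vector, and replace the gap-Hamming reduction by a direct decoding argument. That argument also covers $\eps<m^{-1/2}$.

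\subsection{Other Previous Work}

Indyk \cite{Indyk06} gave the first turnstile algorithm for all $0<p<2$, using $p$-stable variables. Taking the logarithm of an average of cosines comes from \cite{KNW08}. Wang \cite{Wang24} estimates moments by estimating the sums $\psi_a(t)$ and integrating them, and Pettie and Wang \cite{PW24} relate such sketches to L\'evy processes. Their tower sketches keep a separate array for each sampling rate. Heavy-tailed scaling followed by hashing is the precision sampling method of Andoni, Krauthgamer, and Onak \cite{AKO11}.

We also borrow several tools. Reducing the dimension to $\mathrm{poly}(1/\eps)$ and buffering updates both appear in \cite{KNPW11}. Our cutoff is found by a variant of the tail estimator of Nakos and Song \cite{NS19}. That bounded independence fools low-variance products of unit complex numbers is shown by Gopalan, Kane, and Meka \cite{GKM18}; we prove the case we need.

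For $F_2$ in insertion-only streams, the tight space bound is due to Braverman and Zamir \cite{BZ25} when $\eps\ge m^{-1/2}$, and to Green-Maimon and Zamir \cite{GZ25} for smaller $\eps$. It has the same form as $\cS(\eps^{-2})$ with $M=1$, and the saving from short counters appears in \cite{BZ25}. The update time lower bounds of Larsen, Nelson, and Nguyen \cite{LNN15} concern small failure probabilities and do not apply here.

\subsection{Notation}

We write $[z]=\{1,\dots,z\}$, and $\log$ has base $2$. We assume $m\ge2$, $M\ge1$, $n\ge4$ and $0<\eps\le1/2$. Constants may depend on $p$. As in \cite{KNW08,KNPW11}, time is measured on a word RAM with words of $\Omega(\log(nmM))$ bits. Space counts every bit kept during the stream, including random seeds and lookup tables. Seeds and tables are prepared before the stream starts, and this preparation is not charged. The stream and the time of the query do not depend on the algorithm's coins.

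Put $f(z)=1-\cos z$, $d\nu=t^{-1-p}dt$ and $c_p=\int_0^\infty f\,d\nu$. For a real vector $x$, let
\[
\psi_x(t)=\sum_if(tx_i),\qquad
\phi_x(t)=\sum_i\min\{1,t^2x_i^2\},\qquad
\Phi_x(t)=\sum_i\min\{1,|tx_i|^p\}.
\]
Rescaling $t$ proves \eqref{eq:identity}, and shows in the same way that $\int_0^\infty\phi_x\,d\nu$ is a constant multiple of $F_p(x)$. We have $\phi_x\le\Phi_x$. Since $f(z)\le\min\{2,z^2/2\}$, we also have
\begin{equation}\label{eq:envelope}
f(tz)\le2\min\{1,T^2z^2\}\quad\text{and}\quad\psi_x(t)\le2\phi_x(T)\qquad\text{for }0\le t\le2T.
\end{equation}
Finally, $z^2\le5f(z)$ for $|z|\le\pi$.

\section{$L_p$ Estimation in Constant Time $(0<p<2)$}

\subsection{The Algorithm}

This section proves the following theorem.

\begin{theorem}\label{thm:main}
Fix $0<p<2$ and let $1/m\le\eps\le1/2$. There is a $1$-pass turnstile algorithm that uses $O(\cS(\eps^{-2})+\log\log n)$ bits, has $O(1)$ worst-case update and reporting times, and outputs $(1\pm\eps)\|a\|_p$ with probability at least $2/3$. In particular, for $\eps\ge m^{-1/2}$ the space is $O(\eps^{-2}\log(2\eps^2mM)+\log\log n)$.
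\end{theorem}

Let $K$ be the least power of $2^8$ that is at least $C_0\eps^{-2}$, where $C_0$ is a large constant chosen last. Set
\[
k=(\log K)^2,\qquad D=\tfrac18\log K,\qquad w=\lceil\log(KmM)\rceil,\qquad\beta=(1-2^{-p})^{-1}.
\]
We will estimate $F=F_p(a)$ with relative error $O(K^{-1/2})$. The constants in the error bounds do not depend on $C_0$, and $o(1)$ refers to $K\to\infty$. We have not tried to make the constants small. From now on a \emph{word} means $O(w)$ bits.

\begin{figure}[ht]
\centering
\fbox{\parbox{6.2in}{\small
\begin{enumerate}
\item Choose, independently of one another:
\begin{itemize}
\item a pairwise independent $h_0:[n]\to[K^2]$ and a $4$-wise independent $\sigma_0:[n]\to\{\pm1\}$;
\item a $k$-wise independent $(h,\sigma):[K^2]\to\{0,\dots,K-1\}\times\{\pm1\}$;
\item pairwise independent integers $\xi_1,\dots,\xi_n\ge0$ with $\Pr[\xi_i=j]=(1\pm O(1/K))\,2^{-pj}/\beta$ for all $j\ge0$.
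\end{itemize}
\item Keep two arrays $Y,Z$ of $K$ integers. On update $(i,v)$, let $u=h_0(i)$ and $v'=\sigma(u)\sigma_0(i)v$. Add $v'$ to $Y_{h(u)}$ and add $2^{\xi_i}v'$ to $Z_{h(u)}$.
\item With $T$ from Lemma~\ref{lem:cutoff} and $\Psi$ from \eqref{eq:Psi}, output $(I/c_p)^{1/p}$, where
\[
I=\int_0^T\Psi(tY)\,d\nu+\beta\int_T^{2T}\Psi(tZ)\,d\nu .
\]
\end{enumerate}}}
\caption{The sketch and its idealized estimator. Sections~\ref{sec:local} and~\ref{sec:final} replace $I$ by a quantity that can be maintained in constant time.}
\label{fig:alg}
\end{figure}

The sketch is given in Figure~\ref{fig:alg}. We call the elements of $[K^2]$ \emph{keys} and those of $\{0,\dots,K-1\}$ \emph{bins}. For $x\in\R^n$ and $y\in\R^{K^2}$ write
\[
\bar x_u=\sum_{h_0(i)=u}\sigma_0(i)x_i,\qquad (Hy)_j=\sum_{h(u)=j}\sigma(u)y_u .
\]
With $b_i=2^{\xi_i}a_i$, the two arrays are $Y=H\bar a$ and $Z=H\bar b$.

The estimator uses fixed sets of bins, called \emph{groups}. Each of the $K_1=K$ singletons is a group. For $2\le d\le D$, we cut $K_d=\lfloor2^{1-d}K/d\rfloor$ disjoint groups of $d$ consecutive bins from the start of the interval $[2^{1-d}K,2^{2-d}K)$. These groups are called \emph{large}, and each bin lies in at most one of them. A group $g$ of size $d$ has weight $\omega_g=\omega_d=K/(dK_d)\le2^d$. For $X\in\R^K$ define
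\begin{equation}\label{eq:Psi}
P_g(X)=\prod_{j\in g}f(X_j),\qquad\Psi(X)=\sum_g\omega_gP_g(X).
\end{equation}
The groups of size $d$ have total weight $K/d$. They estimate the $d$th term of the series for $-K\ln(1-x)$ at $x=\E f(X_j)$.

\subsection{Estimating a Single Frequency}

We begin with the main technical lemma.

\begin{lemma}\label{lem:single}
Let $z\in\R^{K^2}$ and suppose $\psi=\sum_uf(z_u)\le K/16$. Then $\E(\Psi(Hz)-\psi)^2=O(\psi^2/K)$.
\end{lemma}
\begin{proof}
Both $\psi$ and $\Psi(Hz)$ are $2\pi$-periodic in each $z_u$, so assume $|z_u|\le\pi$. The case $\psi=0$ is trivial. Put $X=Hz$, $\alpha_u=f(z_u)\in[0,2]$ and $\lambda=\psi/K\le1/16$. We first take $(h,\sigma)$ to be fully independent.

\emph{Bias.} Given $h$, the counters are independent and $\E_\sigma\cos X_j=\prod_{h(u)=j}\cos z_u$. So for a set $J$ of $r\le D$ bins,
\[
\E\prod_{j\in J}\cos X_j=\prod_u\Bigl(1-\frac{r\alpha_u}{K}\Bigr)
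=e^{-r\lambda}\pm\frac12\sum_u\Bigl(\frac{r\alpha_u}K\Bigr)^2=e^{-r\lambda}\pm\frac{r^2\lambda}{K}.
\]
Expanding the product gives $\E P_g(X)=(1-e^{-\lambda})^d\pm2^dd^2\lambda/K$ when $|g|=d$. The series $\sum_{d\ge1}(1-e^{-\lambda})^d/d$ equals $\lambda$, and its terms with $d>D$ sum to at most $2\lambda^{D+1}\le2\lambda K^{-1/2}$. Hence
\[
|\E\Psi(X)-\psi|\le2\psi K^{-1/2}+\lambda\sum_{d\le D}d2^d=O(\psi K^{-1/2}).
\]

\emph{Variance.} We have $0\le\E_\sigma f(X_j)=1-\prod_{h(u)=j}\cos z_u\le\sum_{h(u)=j}\alpha_u$. A key lands in only one bin, so for every set $J$ of bins
\begin{equation}\label{eq:prod}
\E P_J(X)\le\lambda^{|J|}.
\end{equation}
The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} gives $\Var\,\Psi\le\sum_u\E(\Psi-\Psi_u)^2$ for any variables $\Psi_u$ such that $\Psi_u$ does not depend on $(h(u),\sigma(u))$. Fix $u$, let $X^-$ be the counters with key $u$ left out, and take $\Psi_u=\Psi(X^-)+\alpha_u$. Put $j=h(u)$ and
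\[
\Delta=f(X_j)-f(X_j^-)=\alpha_u\cos X_j^-+\sigma(u)\sin z_u\sin X_j^- .
\]
From $\sin^2\le2f$ and $f^2\le2f$ we get $\Delta^2\le8\alpha_u$ and $(\Delta-\alpha_u)^2\le16\alpha_uf(X_j^-)$. If $g$ is the large group containing $j$, then
\[
\Psi(X)-\Psi_u=(\Delta-\alpha_u)+\omega_g\,\Delta\,P_{g\setminus\{j\}}(X^-).
\]
The second term is absent if there is no such group. The bin $j$ is independent of $X^-$, and it lies in a group of size $d$ with probability $1/\omega_d$. Using \eqref{eq:prod} for $X^-$,
\[
\E(\Psi(X)-\Psi_u)^2\le32\alpha_u\lambda+16\alpha_u\sum_{d=2}^D\omega_d(2\lambda)^{d-1}=O(\alpha_u\lambda).
\]
Summing over $u$ gives $\Var\,\Psi(X)=O(\psi^2/K)$.

\emph{Limited independence.} Both $\Psi(X)$ and $\Psi(X)^2$ are linear combinations of functions $\cos\Lambda$, with coefficients of total magnitude $K^{O(1)}$. Here $\Lambda=\sum_jc_jX_j$, where $|c_j|\le2$ and at most $2D$ of the $c_j$ are nonzero. Let $\rho=2\max\{1,\psi^{-1/2}\}$. Since $\|z\|_2^2\le5\psi$, we have $\rho|z_u|\le2\pi$ and $\rho^2\|z\|_2^2\le2K$. As $k$ is even, under full independence
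\[
\frac{\rho^k\,\E\Lambda^k}{k!}\le\E\cosh(\rho\Lambda)=\prod_u\E\cosh(\rho c_{h(u)}z_u)
\le\prod_u\Bigl(1+O\Bigl(\frac{D\rho^2z_u^2}{K}\Bigr)\Bigr)=K^{O(1)}.
\]
The Taylor polynomial of $\cos\Lambda$ of degree below $k$ has error at most $\Lambda^k/k!$. The expectations of the polynomial and of this bound are determined by $k$-wise independence. So passing to $k$-wise independence changes each $\E\cos\Lambda$, and therefore $\E(\Psi(X)-\psi)^2$, by at most
\[
K^{O(1)}\rho^{-k}\le K^{O(1)}2^{-k}\psi^2=O(\psi^2/K).\qedhere
\]
\end{proof}

We can evaluate a $k$-wise independent function in constant time because its domain has size only $K^2$. The next lemma shows that constant independence is enough to reach that domain.

\begin{lemma}\label{lem:reduce}
For every $x\in\R^n$ and $t\ge0$, we have $\E\phi_{\bar x}(t)\le\phi_x(t)$ and $\E F_p(\bar x)\le F_p(x)$. If $\psi_x(t)\le K$, then also $\E|\psi_{\bar x}(t)-\psi_x(t)|=O(\psi_x(t)K^{-1/2})$.
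\end{lemma}
\begin{proof}
By concavity, $\E_{\sigma_0}\min\{1,t^2\bar x_u^2\}\le\min\{1,\sum_{h_0(i)=u}t^2x_i^2\}$. This gives the first claim, and integrating against $\nu$ gives the second.

For the third, let $z_i\in[-\pi,\pi]$ be congruent to $tx_i$ modulo $2\pi$, so that $\|z\|_2^2\le5\psi_x(t)$. Write $f(z)=z^2/2-R(z)$. The function $R$ is even, $R(0)=0$, and $|R'(z)|=|z-\sin z|\le z^2/2$. The quadratic part of the error is half of $\|\bar z\|_2^2-\|z\|_2^2$. Expanding its square shows that this difference has second moment at most $2\|z\|_2^4/K^2$.

To bound the rest, fix $h_0$ and a key $u$ with nonempty preimage. Let $\zeta$ be a summand of $\bar z_u$ of largest magnitude, let $r$ be the sum of the other summands, and let $q$ be the sum of their squares. Put $Q_u=\zeta^2+q$ and $N_u=\sum_{i\ne i'}z_i^2z_{i'}^2$, with indices ranging over $h_0^{-1}(u)$. Then $N_u=\sum_iz_i^2(Q_u-z_i^2)\ge Q_uq$. Also
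\[
\Bigl|R(\bar z_u)-\sum_{h_0(i)=u}R(z_i)\Bigr|\le\zeta^2|r|+|r|^3+q^{3/2}.
\]
Since $\E r^2=q$ and $\E r^4\le3q^2$, the right side has expectation $O(Q_u\sqrt q)=O(\sqrt{Q_uN_u})$ over the signs. Now $\sum_uQ_u=\|z\|_2^2$ and $\E\sum_uN_u\le\|z\|_2^4/K^2$. By Cauchy--Schwarz, the expected total over all keys is $O(\|z\|_2^3/K)$. The expected error is thus $O((\psi_x(t)+\psi_x(t)^{3/2})/K)$, which proves the claim.
\end{proof}

We will also need upper bounds on products of counters.

\begin{lemma}\label{lem:product}
Let $X=Hy$, let $j_1,\dots,j_d$ be distinct bins, and let $t_1,\dots,t_d\ge0$. If $(h,\sigma)$ is $2d$-wise independent, then
\[
\E\prod_{r=1}^d\min\{1,t_r^2X_{j_r}^2\}\le\prod_{r=1}^d\frac{\phi_y(t_r)}K .
\]
For any set of indices $r$, we may replace the $r$th factors by $|X_{j_r}|^p$ on the left and $F_p(y)/K$ on the right.
\end{lemma}
\begin{proof}
For each bin $j$,
\[
\min\{1,t^2X_j^2\}\le\sum_{u:|ty_u|>1}\one[h(u)=j]+\Bigl(\sum_{u:|ty_u|\le1}\one[h(u)=j]\,\sigma(u)ty_u\Bigr)^2 .
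\]
Multiply these bounds and expand. Each term involves at most $2d$ keys. A term vanishes if it puts one key in two bins, and it has mean zero if it contains an unpaired sign. The remaining terms assign distinct keys $u_1,\dots,u_d$ to the bins and have mean $\prod_r\bigl(\min\{1,t_r^2y_{u_r}^2\}/K\bigr)$. Summing proves the inequality. For the last statement, integrate over $t_r$ against $\nu$.
\end{proof}

\subsection{Integrating over Frequencies}

The next definition involves two small constants $\eta>\eta'>0$ that depend only on $p$. Lemma~\ref{lem:ideal} fixes $\eta$, which we take to be a power of two, and Lemma~\ref{lem:cutoff} then fixes $\eta'$.

\begin{definition}
A cutoff $T>0$ is \emph{good} for $a\neq0$ if $\Phi_a(T)\le\eta K$ and $T^pF_p(a)\ge\eta'K$.
\end{definition}

For a fixed good $T$ we have $T^{-p}=O(F/K)$. Let $\cQ$ be the event that $F_p(\bar a)\le200F$ and that $\phi_x(T)\le K/32$ for each $x\in\{a,b,\bar a,\bar b\}$. This event depends only on $\xi$, $h_0$ and $\sigma_0$.

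\begin{lemma}\label{lem:ideal}
If $\eta$ is small enough and $T$ is good for $a$, then $\Pr[\cQ]\ge0.99$ and $\E[\one_\cQ\,|I-c_pF|]=O(FK^{-1/2})$.
\end{lemma}
\begin{proof}
Summing geometric series, and using $0<p<2$, we find for all real $z$ that
\begin{equation}\label{eq:xi}
\E\min\{1,4^{\xi_i}z^2\}=O(\min\{1,|z|^p\}),\qquad
\Pr[2^{\xi_i}|z|\ge1]=\Omega(\min\{1,|z|^p\}).
\end{equation}
With Lemma~\ref{lem:reduce}, this gives $\E\phi_x(T)=O(\eta K)$ for all four vectors $x$. Markov's inequality now bounds $\Pr[\cQ]$.

Put $J(x,x')=\int_0^T\psi_x\,d\nu+\beta\int_T^{2T}\psi_{x'}\,d\nu$. We pass from $c_pF$ to $J(a,b)$, then to $J(\bar a,\bar b)$, then to $I$. The variables $A_i=\beta\int_T^{2T}f(tb_i)\,d\nu$ are pairwise independent, and $0\le A_i=O(T^{-p})=O(F/K)$. Rescaling $t$ by $2^j$ shows
\[
\E A_i=\beta\sum_{j\ge0}\Pr[\xi_i=j]\,2^{pj}\int_{2^jT}^{2^{j+1}T}f(ta_i)\,d\nu=(1\pm O(1/K))\int_T^\infty f(ta_i)\,d\nu .
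\]
Thus $\E J(a,b)=(1\pm O(1/K))c_pF$ and $\Var\,J(a,b)\le O(F/K)\sum_i\E A_i=O(F^2/K)$.

Next fix $\xi$ with $\phi_b(T)\le K/32$. By \eqref{eq:envelope}, Lemma~\ref{lem:reduce} applies to $a$ and $b$ at every $t\le2T$. Integrating it gives $\E|J(\bar a,\bar b)-J(a,b)|=O(J(a,b)K^{-1/2})$.

Finally fix $\xi,h_0,\sigma_0$ in $\cQ$. By \eqref{eq:envelope}, Lemma~\ref{lem:single} applies to $t\bar a$ and $t\bar b$ at every $t\le2T$. Hence $\E|I-J(\bar a,\bar b)|=O(J(\bar a,\bar b)K^{-1/2})$. The first two steps show $\E[\one_\cQ J(\bar a,\bar b)]=O(F)$, and the triangle inequality finishes the proof.
\end{proof}

\subsection{Finding the Cutoff}

One update can change $F_p$ by any factor, but it changes $\Phi(T)$ by at most $1$. A suitable cutoff therefore stays good for $\Omega(K)$ updates.

\begin{lemma}\label{lem:cutoff}
For small enough $\eta'$, there is a sketch of $O(1)$ words, with $O(1)$ update and query times, that returns a power of two $T\le2K^{1/p}$ with the following property. If the current vector is $x$, then with probability at least $0.99$, $T$ is good for every nonzero integer vector $a$ that differs from $x$ in at most $\eta'K$ coordinates.
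\end{lemma}
\begin{proof}
Keep a constant number $r_0$ of independent counters $C=\sum_i\delta_is_i2^{\xi_i}x_i$. Each has its own pairwise independent bits $\delta_i$ of mean $2/(\eta K)$, its own $4$-wise independent signs $s_i$, and its own copy of $\xi$. Let $A$ be the largest of the values $|C|$. Return the largest power of two $T\le\min\{1/(2A),2K^{1/p}\}$, reading $1/0$ as $\infty$.

We claim that $\Phi_x(T)\le\eta K/2$ with probability $0.995$. This is trivial unless $\Phi_x(t_2)=\eta K/2$ for some $t_2$. For one counter, the events $\{\delta_i2^{\xi_i}|x_i|\ge1/t_2\}$ are pairwise independent, and by \eqref{eq:xi} their probabilities sum to $\Omega(1)$. By the second moment method, one of them occurs with probability $\Omega(1)$. In that case $\E_sC^2\ge t_2^{-2}$ and $\E_sC^4\le3(\E_sC^2)^2$, so the Paley--Zygmund inequality gives $|C|\ge1/(2t_2)$ with probability at least $3/16$. For large $r_0$ we get $T\le t_2$ with probability $0.995$, as claimed.

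Now let $t_1$ be the largest $t\le2K^{1/p}$ with $\Phi_x(t)\le8\eta'K$. By concavity and \eqref{eq:xi},
\[
\Pr[A>1/(2t_1)]\le r_0\,\E\min\{1,4t_1^2C^2\}=O\Bigl(\frac{r_0\Phi_x(t_1)}{\eta K}\Bigr)\le0.005
\]
for small enough $\eta'\le\eta/2$. Outside this event $T\ge t_1/2$, so either $T^p\ge K$ or $\Phi_x(T)\ge2\eta'K$.

Since $|\Phi_a(T)-\Phi_x(T)|\le\eta'K$, we have $\Phi_a(T)\le\eta K$. Also $T^pF_p(a)\ge\max\{T^p,\Phi_a(T)\}\ge\eta'K$.
\end{proof}

\subsection{A Local Estimator}\label{sec:local}

The lemmas so far suffice for constant update time. For constant reporting time, we replace the integrals in $I$ by one random sample per group.

Let $\gamma=\min\{p,2-p\}$, and fix a distribution $(q_\ell)_{\ell\in\Z}$ with $q_\ell=\Omega(2^{-\gamma|\ell|/2})$. Each group $g$ draws $\ell_g$ from this distribution and, independently, a uniform $\theta_g\in[1,2)$. The pairs $(\ell_g,\theta_g)$ are pairwise independent across groups, and independent of everything else. Put $\mu_g=\min_{j\in g}|Y_j|$ and $t_g=2^{\ell_g}\theta_g/\mu_g$. Define $V_g=0$ if $\mu_g=0$, and otherwise
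\[
V_g=\begin{cases}\displaystyle\int_0^Tf(t\mu_g)\,d\nu&\text{if }|g|=1,\\[3mm]
\displaystyle\one[t_g<T]\,\frac{\omega_gP_g(t_gY)}{q_{\ell_g}\theta_g\,t_g^{\,p}}&\text{if }|g|\ge2.\end{cases}
\]
For every group define $W_g=\beta\omega_gT^{-p}\theta_g^{-1-p}P_g(T\theta_gZ)$, and let $\tilde I=\sum_g(V_g+W_g)$.

Let $|g|=d$. One factor of $P_g(t_gY)$ equals $f(2^{\ell_g}\theta_g)\le2\min\{1,4^{\ell_g}\}$, and the others are at most $2$. So
\begin{equation}\label{eq:size}
V_g=O\bigl(4^d\mu_g^p\,2^{-\gamma|\ell_g|/2}\bigr)\quad(d\ge2),\qquad W_g=O(4^dT^{-p})\quad(d\ge1).
\end{equation}
Note that $4^d\le K^{1/4}$.

\begin{lemma}\label{lem:sample}
Let $T$ be good for $a$, and fix $\xi,h_0,\sigma_0$ in $\cQ$. Then $\E(\tilde I-I)^2=O(F^2/K)$.
\end{lemma}
\begin{proof}
First fix $Y$ and $Z$, and write $\E'$ for the expectation over the pairs $(\ell_g,\theta_g)$. The density of $t_g$ at $t=2^\ell\theta/\mu_g$ is $q_\ell\theta/t$. Therefore $\E'V_g=\omega_g\int_0^TP_g(tY)\,d\nu$. Likewise $\E'W_g=\beta\omega_g\int_T^{2T}P_g(tZ)\,d\nu$. So $\E'\tilde I=I$, and by pairwise independence
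\[
\E'(\tilde I-I)^2\le2\sum_{|g|\ge2}\E'V_g^2+2\sum_g\E'W_g^2 .
\]
Let $g=\{j_1,\dots,j_d\}$. By \eqref{eq:size} and \eqref{eq:envelope},
\begin{align*}
\E'V_g^2&\le O(4^d|Y_{j_1}|^p)\,\E'V_g\le O(8^d\omega_g)\,|Y_{j_1}|^p|Y_{j_2}|^p\prod_{r\ge3}\min\{1,T^2Y_{j_r}^2\}\qquad(d\ge2),\\
\E'W_g^2&\le O(8^d\omega_g)\,T^{-2p}\prod_{r\ge1}\min\{1,T^2Z_{j_r}^2\}.
\end{align*}
By Lemma~\ref{lem:product} and the definition of $\cQ$, both bounds have expectation $O(4^{-d}\omega_gF^2/K^2)$ over $(h,\sigma)$. The groups of size $d$ have total weight $K/d$, so the sum is $O(F^2/K)$.
\end{proof}

The bound \eqref{eq:size} depends only on the \emph{smallest} counter of a group. This is why large groups can be brought up to date late, even when the missing updates are huge.

\begin{lemma}\label{lem:lag}
In the setting of Lemma~\ref{lem:sample}, let $a'$ be a fixed vector that differs from $a$ in at most $2k$ coordinates, and let $Y',Z'$ be its sketch. Define $\tilde I'$ like $\tilde I$, with the terms $V_g$ for $|g|=1$ computed from $Y$ and all other terms computed from $Y',Z'$. With probability $1-o(1)$, every large group contains a bin $j$ with $Y'_j=Y_j$, and $|\tilde I'-\tilde I|\le FK^{-1/2}$.
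\end{lemma}
\begin{proof}
Let $U$ be the image under $h_0$ of the changed coordinates. At most $4k$ of the terms $W_g$ change, each by $O(K^{-3/4}F)$.

With probability $1-O(k^2D/K)$, no two keys of $U$ land in the same large group. Assume this. For each bin $j$ of a large group, fix another bin $j^+$ of that group. If $u\in U$ lands in the large group $g$, then $Y$ and $Y'$ agree at $h(u)^+$. By \eqref{eq:size}, both values of $V_g$ are then $O(K^{1/4}|Y_{h(u)^+}|^p)$.

To bound the expectation of this last quantity, drop the assumption and condition only on $h(u)$. The key $u$ does not contribute to bin $h(u)^+$, and the other keys are still pairwise independent. Lemma~\ref{lem:product} gives $\E|Y_{h(u)^+}|^p\le F_p(\bar a)/K=O(F/K)$. So, outside an event of probability $o(1)$, $|\tilde I'-\tilde I|$ is bounded by a variable of mean $O(kK^{-3/4}F)$. Markov's inequality completes the proof.
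\end{proof}

\subsection{Assembling the Full Algorithm}\label{sec:final}

The appendix supplies three implementation details. Section~\ref{app:hash} generates the random variables, Section~\ref{app:arith} evaluates a term $V_g$ or $W_g$ in $O(|g|)$ time, and Section~\ref{app:store} stores the arrays compactly with constant access time. These structures may abort, after which the algorithm outputs $0$. This keeps the time and space bounds worst-case, and we count an abort as an error.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We maintain the quantity $\tilde I'$ of Lemma~\ref{lem:lag} as two sums. The \emph{live sum} is $\sum_{|g|=1}V_g$, computed from $Y$. The \emph{lagged sum} contains all other terms and is computed from delayed arrays $Y',Z'$. Each term is rounded to a fixed-point number in a deterministic way. We can therefore remove a term from a sum exactly by recomputing it, and rounding errors do not accumulate.

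\emph{Batches.} Suppose first that $T$ is fixed, and cut the stream into batches of $k$ updates. An arriving update is applied at once to $Y$ and to the sketch of Lemma~\ref{lem:cutoff}. We correct one term of the live sum and append the update to a buffer.

While one batch arrives, we process the previous one. We list the distinct groups it touches, using Theorem~\ref{thm:PT} to discard repeats. The large group containing a bin is found with one most-significant-bit operation and one division. If the large groups in the list have total size at most $8k$, we subtract the terms of the listed groups, apply the batch to $Y'$ and $Z'$, and add the new terms. Otherwise the batch \emph{overflows}, and we only apply it to $Y'$ and $Z'$.

In both cases the work is $O(k)$, and we spread it evenly over the arriving batch. The new lagged sum becomes visible to queries when that batch ends. The visible sum thus belongs to a vector $a'$ that is at most $2k$ updates old and is determined by the time of the query.

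A batch involves at most $k$ distinct keys, and their bins are independent. Let $d(u)$ be the size of the large group containing $h(u)$, or $0$ if there is none. Then $\Pr[d(u)=d]\le2^{1-d}$ for $d\ge2$, so $\E2^{d(u)/2}<8$. Hence a batch overflows with probability at most $8^k2^{-4k}=2^{-k}$.

\emph{Epochs.} We change $T$ by global rebuilding \cite{Overmars83}. An epoch consists of $\lfloor\eta'K/(2k)\rfloor$ batches. At the start of an epoch we read a new cutoff from Lemma~\ref{lem:cutoff} and begin a second pair of sums for it, initially empty. We add the groups in a fixed order. The new live sum receives $O(1)$ singletons per update, and the new lagged sum receives groups of total size $O(k)$ with each batch processed. Terms already added are corrected as above.

The groups have total size at most $2K$, so the new pair can be completed within the epoch. It replaces the old pair when the epoch ends. The first epoch uses the cutoff returned for the zero vector, with both sums starting at $0$. The cutoff in use is thus never more than $\eta'K$ updates old. The sums in use are correct unless one of the last $O(K)$ batches overflowed, which has probability $o(1)$.

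\emph{Reporting.} We also count the nonzero entries of $Y$. If there are none we output $0$. Otherwise we output $(\max\{\tilde I',0\}/c_p)^{1/p}$, computed from the rounded sums to relative error $1/K$. Updates and reports take $O(1)$ time.

\emph{Correctness.} If $a=0$ the output is $0$. Let $a\ne0$. The variance of $\|\bar a\|_2^2$ is at most $2\|a\|_2^4/K^2$, and given $\bar a$ that of $\|Y\|_2^2$ is at most $2\|\bar a\|_2^4/K$. Their means are $\|a\|_2^2$ and $\|\bar a\|_2^2$, so $\Pr[Y=0]=o(1)$.

The cutoff comes from an independent sketch and is good for $a$ with probability $0.99$. Condition on its value. By Lemmas~\ref{lem:ideal}, \ref{lem:sample} and~\ref{lem:lag} and Markov's inequality, $\tilde I'=c_pF\pm O(FK^{-1/2})$ with probability at least $0.97-o(1)$.

On the event of Lemma~\ref{lem:lag}, Lemma~\ref{lem:arith} bounds the total rounding error by $O(K^{-2})(F_p(Y)+KT^{-p})$. On $\cQ$, Lemma~\ref{lem:product} gives $\E F_p(Y)=O(F)$, so this error is $O(F/K)$ with probability $1-o(1)$. The failure events of the appendix have total probability at most $0.02+o(1)$. For large $C_0$, the output is therefore $(1\pm\eps)\|a\|_p$ with probability above $2/3$.

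\emph{Space.} The arrays $Y,Y',Z'$ take $O(\cS(K))$ bits by Section~\ref{app:store}. The seeds, tables, buffers and sums take $O(K^{1/4}w+\log\log n)$ bits. With $s=\min\{K,m\}$ we have
\begin{equation}\label{eq:S}
\cS(K)=s\log(2MKm/s^2).
\end{equation}
Since $\eps\ge1/m$, we have $K=O(s^2)$. Also $w\le\log(2MKm/s^2)+2\log s$. So $K^{1/4}w=O(\sqrt s\,w)=O(\cS(K))$. Finally, $\cS(K)=\Theta(\cS(\eps^{-2}))$.
\end{proof}

\section{Lower Bounds}

In this section $p>0$ is any constant and $\kappa=\min\{\eps^{-2},n,m^2\}$. We use two classical facts.

\begin{fact}[Erd\H{o}s \cite{Erdos45}]\label{fact:LO}
Let $y_i$ be independent uniform bits, and let at least $N\ge1$ of the reals $\beta_i$ have magnitude at least $1$. Then $\sum_i\beta_iy_i$ lies in any given interval of length $\ell$ with probability $O((1+\ell)/\sqrt N)$.
\end{fact}

\begin{fact}[Gilbert--Varshamov bound]\label{fact:GV}
For all $q\ge2$ and $d\ge1$, there is a set of $q^{\Omega(d)}$ words in $[q]^d$ with pairwise Hamming distance at least $d/4$.
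\end{fact}

Call two nonnegative numbers \emph{confusable} if some value is a $(1\pm\eps)$-approximation of both. Confusable numbers are within a factor $3$ of each other, and their $p$th powers differ by an $O(\eps)$ fraction of the larger one.

\begin{lemma}\label{lem:decode}
Let $\cC\subseteq\{0,1\}^n$ with $|\cC|\ge2$, let $y$ be uniform on a set $\mathcal Y\subseteq\{0,1\}^n$, and let $J\ge1$ and $\Gamma\ge2$ be integers. Let $\mathcal R$ be the set of vectors $\sum_{i=1}^j\Gamma^{-i}c_i$ with $0\le j<J$ and $c_i\in\cC$. Suppose that:
\begin{enumerate}
\item for all distinct $c,c'\in\cC$ and all $r,r'\in\mathcal R$, the numbers $\|c+r-y\|_p$ and $\|c'+r'-y\|_p$ are confusable with probability at most $1/2$;
\item every vector $\sum_{j=0}^{J-1}\Gamma^jv_j$ with $v_j\in\cC\cup\mathcal Y\cup\{0\}$ is the sum of at most $m/2$ updates.
\end{enumerate}
Then $(1\pm\eps)$-approximating $L_p$ in one pass with probability $2/3$ requires $\Omega(J\log|\cC|)$ bits.
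\end{lemma}
\begin{proof}
Taking the median of $O(1)$ copies reduces the failure probability to $0.001$. We treat the coins as public. Alice draws $c_0,\dots,c_{J-1}$ independently and uniformly from $\cC$, inserts $\sum_j\Gamma^jc_j$, and sends the memory state $\Pi$ to Bob.

Suppose Bob knows $c_i$ for all $i>j$. For each $y\in\mathcal Y$, he restarts from $\Pi$, deletes $\Gamma^jy+\sum_{i>j}\Gamma^ic_i$, and divides the output by $\Gamma^j$. The result estimates $\|c_j+r-y\|_p$ for some $r\in\mathcal R$ that does not depend on $y$. By Markov's inequality, with probability $0.99$ at least a $0.9$ fraction of these estimates are accurate.

Bob looks for any pair $(c,r')\in\cC\times\mathcal R$ for which a $0.9$ fraction of the estimates would be accurate. Two such pairs are confusable for a $0.8$ fraction of the $y$, so they have the same $c$. Bob thus recovers $c_j$ with probability $0.99$. By Fano's inequality, $\Pi$ carries at least $0.9\log|\cC|$ bits of information about $c_j$, given $(c_i)_{i>j}$ and the coins. The chain rule gives $|\Pi|\ge0.9J\log|\cC|$.
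\end{proof}

\begin{theorem}\label{thm:lower}
For every constant $p>0$, a $1$-pass turnstile algorithm that $(1\pm\eps)$-approximates $L_p$ with probability $2/3$ uses $\Omega(\cS(\kappa))$ bits.
\end{theorem}
\begin{proof}
Let $s=\min\{\kappa,m\}$. Fix a large constant $\Gamma\ge5$ and a small constant $\delta>0$. We first prove the bound $\Omega(s\log(2mM/s))$, using only the first $d$ coordinates. Note that the entries of any $r\in\mathcal R$ lie in $[0,1/(\Gamma-1)]$.

If $s<\delta^{-2}$, take $d=1$, $\cC=\{0,1\}$ and $\mathcal Y=\{0\}$. One of the two norms in condition 1 is at most $1/4$ and the other is at least $1$, so they are never confusable.

If $s\ge\delta^{-2}$, take $d=\lfloor\delta s\rfloor$, a binary code $\cC$ from Fact~\ref{fact:GV}, and $\mathcal Y=\{0,1\}^d$. The difference $\|c+r-y\|_p^p-\|c'+r'-y\|_p^p$ is an affine function of the bits $y_i$. Where $c_i\ne c_i'$, the coefficient of $y_i$ tends to $\pm2$ as $\Gamma\to\infty$, so we may assume its magnitude is at least $1$. Confusability forces the difference into an interval of length $O(\eps d)$. By Fact~\ref{fact:LO}, this has probability $O(d^{-1/2}+\eps\sqrt d)=O(\sqrt\delta)\le1/2$.

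In both cases $d=\Theta(s)$ and $d\le\min\{n,m/2\}$. Let $J$ be the largest integer with $\sum_{j<J}\Gamma^j\le M\lfloor m/(2d)\rfloor$. Then $J\ge1$, $J=\Omega(\log(2mM/s))$, and condition 2 holds. Lemma~\ref{lem:decode} gives the claimed bound.

This bound is $\Omega(\cS(\kappa))$ when $\kappa\le\delta^{-2}m$. For larger $\kappa$ it is $\Omega(m\log(2M))$, and it remains to prove $\Omega(m\log(\kappa/m))$. Let $d=\lfloor m/2\rfloor$ and $q=\lfloor\delta\kappa/m\rfloor\ge2$. Represent a word in $[q]^d$ by a vector in $\{0,1\}^{dq}$ with a single $1$ in each block of $q$ coordinates; this fits because $dq\le n$. Take $\cC$ from Fact~\ref{fact:GV}, $\mathcal Y=[q]^d$ and $J=1$. Then $\mathcal R=\{0\}$ and condition 2 holds.

Here $\|c-y\|_p^p$ is twice the Hamming distance between the words. So $\|c-y\|_p^p-\|c'-y\|_p^p$ is a sum of at least $d/4$ independent terms, each equal to $2$ or $-2$ with probability $1/q$ apiece and to $0$ otherwise. We have $q/d\le3\delta\kappa/m^2\le3\delta$. By Chebyshev's inequality, at least $d/(4q)$ terms are nonzero, except with probability $O(\delta)$. Given which terms are nonzero, their signs are uniform. By Fact~\ref{fact:LO}, the two norms are confusable with probability at most
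\[
O(\delta)+O\bigl((1+\eps m)\sqrt{q/d}\bigr)=O(\delta)+O\bigl(\sqrt\delta\,(\sqrt\kappa/m+\eps\sqrt\kappa)\bigr)=O(\sqrt\delta)\le1/2 .
\]
Lemma~\ref{lem:decode} gives $\Omega(d\log q)=\Omega(m\log(\kappa/m))$.
\end{proof}

\begin{corollary}
For fixed $0<p<2$ and all $n,m,M,\eps$, the $1$-pass space complexity of $(1\pm\eps)$-approximating $L_p$ in the turnstile model is $\Theta(\cS(\kappa)+\log\log n)$.
\end{corollary}
\begin{proof}
The lower bound combines Theorem~\ref{thm:lower} with the $\Omega(\log\log n)$ bound that follows from \textsc{Equality} for $m\ge2$ \cite[Section 3]{KNW08}. If $\kappa=\eps^{-2}$, the upper bound is Theorem~\ref{thm:main}. Otherwise $\kappa=\min\{n,m^2\}$. We then reduce the universe to size $O(\kappa)$ as in Section~\ref{app:hash}, and keep the vector exactly in the list encoding from the proof of Lemma~\ref{lem:store}.
\end{proof}

\appendix
\section{Appendix}

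\subsection{Hash Functions and Random Variables}\label{app:hash}

We first make $n=O(m^2)$, following \cite{FKS84,KNW08}. The differences between the indices in the stream have at most $m^2\log n$ prime factors in total. If $n$ is too large, we reduce the indices modulo a random prime of $O(\log m+\log\log n)$ bits and then hash them pairwise independently into $[O(m^2)]$. With probability $0.99$ this map is injective on the stream. It takes $O(1)$ time and $O(\log m+\log\log n)$ bits.

For $(h,\sigma)$ we use the following form of Siegel's theorem \cite{Siegel04}.

\begin{theorem}[Thorup \cite{Thorup13}]
For every constant $c$, there is a two-stage random construction of a hash function from $[N]$ to bit strings that fit in a word, using $O(N^{1/c})$ words and $O(1)$ evaluation time. With probability $1-o(1)$ over the first stage, the function is $N^{\Omega(1/c^2)}$-wise independent over the second.
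\end{theorem}

We take $N=K^2$ and $c=8$. The space is $O(K^{1/4})$ words, and the independence exceeds $k$ for large $K$.

All other families need only constant independence. We use random polynomials over a prime field of size $2^{\Theta(w)}$ and keep the low-order bits of their values. If the field is large enough, these can be coupled to exactly uniform families so that they agree on all $O(m^2+K)$ arguments with probability $1-o(1)$. When we need a uniform real or an infinite bit string, the hash function supplies its first $O(w)$ bits. The later bits are independent coins that exist only in the analysis.

To generate $\xi_i$, take $U_i$ uniform in $(0,1)$. If $U_i\ge1/(Km)$, compute a nonnegative approximation of $p^{-1}\log(1/U_i)$ with additive error at most $1/K$, as in Section~\ref{app:arith}, and let $\xi_i$ be its floor. Otherwise define $\xi_i=\lfloor p^{-1}\log(1/U_i)\rfloor$ for the analysis, and abort if $i$ appears in the stream. An abort has probability $O(1/K)$. For $j\ge1$ we have $\Pr[\xi_i\ge j]=2^{-p(j\pm1/K)}$, which gives the distribution in Figure~\ref{fig:alg}. Barring an abort, all counters have magnitude $2^{O(w)}$, and hence $T\ge2^{-O(w)}$.

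To generate $\ell_g$, fix a power of two $r\ge2/\gamma$. Let $\ell^+$ be $r$ times the number of leading zeros of a random bit string, plus a uniform element of $\{0,\dots,r-1\}$. A fair coin chooses between $\ell_g=\ell^+$ and $\ell_g=-1-\ell^+$. Each $q_\ell$ is then an explicit power of two, and $q_\ell=\Theta(2^{-|\ell|/r})$.

\subsection{Finite Precision}\label{app:arith}

\begin{lemma}\label{lem:arith}
With tables of $O(K^{1/4})$ words, one can compute $V_g$ to within $O(K^{-2}\mu_g^p)$ and $W_g$ to within $O(K^{-2}T^{-p})$ in $O(|g|)$ time.
\end{lemma}
\begin{proof}
Consider a function whose derivatives of each fixed order are $O(1)$ on an interval of length $O(K^{1/8})$. Cut the interval into cells of width $K^{-1/8}$ and store a Taylor polynomial of constant degree for each cell. This evaluates the function in $O(1)$ time with error $K^{-C}$, for any desired constant $C$. We store $p$, $\pi$ and the other constants to $O(w)$ bits. After the usual range reductions, for arguments of $O(w)$ bits, we obtain $\cos x$ and $\log x$ with additive error $K^{-C}$, and fixed powers of $x$ with relative error $K^{-C}$.

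For a singleton, $V_g=\mu_g^pG(T\mu_g)$, where $G(x)=\int_0^xf\,d\nu$. On $[0,1]$, $G(x)$ is $x^{2-p}$ times an entire function. On $[1,K^{1/8}]$ we tabulate $G$ directly. For larger $x$ we use
\[
G(x)=c_p-\frac{x^{-p}}p+\int_x^\infty\cos t\,d\nu .
\]
A constant number of integrations by parts expresses the last integral through powers, sines and cosines, with remainder $O(K^{-2})$.

For a large group, \eqref{eq:size} lets us replace $V_g$ by $0$ when $|\ell_g|$ exceeds a suitable multiple of $\log K$. Otherwise the first $O(w)$ bits of $\theta_g$ decide whether $t_g<T$, and they determine each $t_gY_j$ to within $K^{-C}$. The ratio $V_g/\mu_g^p$ is then a product of $|g|+O(1)$ factors, and every subproduct is at most $K^{O(1)}$. So it suffices to compute each factor to within $K^{-C}$ for large $C$. The same argument applies to $T^pW_g$. Finally we round to a multiple of $K^{-3}$. This is within the stated error, since $T^{-p}\ge1/(4K)$, and either $\mu_g\ge1$ or $V_g=0$.
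\end{proof}

\subsection{Storing the Counters}\label{app:store}

Plain arrays take $O(Kw)=O(\eps^{-2}\log(mM))$ bits. This subsection is needed only for the sharper bound $O(\cS(K))$. We combine the blocked gap encoding of Blandford and Blelloch \cite{BB04} with the following structure.

\begin{theorem}[P\v{a}tra\c{s}cu and Thorup \cite{PT14}]\label{thm:PT}
A set of $w^{O(1)}$ integers of $O(w)$ bits can be maintained deterministically in linear space, with $O(1)$ time for insertion, deletion, predecessor and successor.
\end{theorem}

Let $s=\min\{K,m\}$, and split the bins into $\lceil s/w^3\rceil$ intervals of nearly equal length, called \emph{blocks}.

\begin{lemma}\label{lem:store}
Let $X\in\Z^K$ start at zero and have entries of magnitude $2^{O(w)}$. Suppose that at all times $X$ has at most $s$ nonzero entries, each block has at most $w^4$ nonzero entries, and $\sum_j|X_j|^{p/2}=O(mM)$. Then $X$ can be stored in $O(\cS(K))$ bits, with $O(1)$ worst-case time to read or write an entry.
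\end{lemma}
\begin{proof}
List the nonzero entries of each block in order. Describe each by Elias codes of its value and of its distance from the previous entry, or from the start of the block. The distances sum to at most $K$. By concavity of the logarithm and \eqref{eq:S}, the lists have total length
\[
O\bigl(s\log(2K/s)+s\log(2mM/s)\bigr)=O(\cS(K)).
\]

We give each block one structure from Theorem~\ref{thm:PT}. If $s\le2^{w/4}$, then $\cS(K)\ge sw/2$, and we can afford to store each pair (position, value) as an element of that structure.

If $s>2^{w/4}$, we cut each list into chunks of $O(w)$ bits, so that any two adjacent chunks together hold at least $w$ bits. Each chunk, prefixed by its first position, is one element. There are $O(\cS(K)/w)$ chunks in all. An operation finds its chunk by predecessor search, changes $O(1)$ codewords, and restores the size condition with $O(1)$ splits and merges. A chunk is parsed in $O(1)$ steps with a table indexed by strings of $\lfloor w/8\rfloor$ bits, and longer entries are decoded directly. The table takes $2^{w/8}w^{O(1)}=O(s)$ bits.

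It remains to allocate memory. If $s<w^3$, there is one block, and we reserve $O(s)$ words for it. Otherwise we use the fact that the structure of \cite{PT14} is a B-tree whose nodes take $O(w)$ words each. We draw all nodes from a common pool of equal-sized cells. Underfull roots waste $O(w^2)$ bits per block, which is $O(s)$ in total.
\end{proof}

We now check the hypotheses for $Y$ and $Z$ at all times at once, which also covers $Y'$ and $Z'$. Each array has at most $s$ nonzero entries. Since $p/2<1$, for both arrays $\sum_j|X_j|^{p/2}$ is always at most the sum of $(M2^{\xi_i})^{p/2}$ over all updates $(i,v)$. This sum has expectation $O(mM)$, so it is $O(mM)$ with probability $0.99$.

If $K\le m$, a block has at most $w^3+1$ bins. If $K>m$, each of the at most $m$ keys in the stream lands in a given block with probability at most $2w^3/m$. The expected number of $k$-subsets of keys that land there is at most $(2w^3)^k/k!$. Since $k\le w^2$, the block receives $w^4$ or more keys with probability at most $(2w^3/(w^4-k))^k\le2^{-k}$. A union bound over the blocks gives failure probability $o(1)$. The algorithm aborts if a block or the memory pool exceeds its capacity.

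\end{document}
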